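\documentclass{article}

\title{A four-parameter two-loop model for the neutrino mass matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I combine Babu's two-loop mechanism with an $SO(3)$ family symmetry,
softly broken in the scalar potential by one arbitrary complex vector.
At leading order the neutrino masses satisfy $m_1 m_3 = 2 m_2^2$,
their ordering is normal, and
$\Delta m^2_{21}/\Delta m^2_{31} \le (2-\sqrt{3})/4 \approx 0.067$,
whatever the size and direction of that vector.
A small solar splitting is therefore a prediction.
If the charged-lepton mass terms preserve a $U(1)$ subgroup,
the mass matrix has only four real parameters, and it also determines
$\theta_{23}$ and the three CP phases up to discrete choices.
One solution has $\sin^2\theta_{23} = 0.556$, $\delta = 236^\circ$,
and $\sum m_j = 107\,{\rm meV}$.
If only a $Z_2$ subgroup is preserved,
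the global best fit to the oscillation data is reproduced
with $\sum m_j = 63\,{\rm meV}$.
\end{abstract}

\vspace{6mm}

The Majorana masses of three left-handed neutrinos are described by
a symmetric matrix $\cal M$, which in the flavor basis
defines the lepton mixing matrix $U$:
\begin{equation}
{\cal L}_{\rm mass} = {\textstyle\frac12}\,
\nu_L^T C^{-1} {\cal M} \nu_L + {\rm H.c.},
\qquad
U^T {\cal M} U = {\rm diag}\,(m_1, m_2, m_3).
\label{def}
\end{equation}
There are nine observables: three masses, three angles $\theta_{ij}$,
the Dirac phase $\delta$, and two Majorana phases.
I use the standard parametrization of $U$, with
$s_{ij} = \sin\theta_{ij}$, $c_{ij} = \cos\theta_{ij}$,
and $\Delta m^2_{ij} = m_i^2 - m_j^2$.

Four quantities are now known to $2.5\%$ or better \cite{bari}:
\begin{equation}
\begin{array}{ll}
\Delta m^2_{21} = 7.465 \times 10^{-5}\,{\rm eV}^2, \quad &
s_{12}^2 = 0.3047, \\[1mm]
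\Delta m^2_{31} = 2.509 \times 10^{-3}\,{\rm eV}^2, \quad &
s_{13}^2 = 0.02218.
\end{array}
\label{data}
\end{equation}
With all atmospheric data included, the global fits prefer the normal
ordering at almost $4\sigma$ \cite{bari,nufit}.
A model should explain why
$R \equiv \Delta m^2_{21}/\Delta m^2_{31} \approx 0.030$ is small
and why $\theta_{23}$ is close to $45^\circ$.

Lavoura \cite{lavoura} approached these questions by joining
the two-loop mechanism of Zee and Babu \cite{babu}
to a softly broken $L_e - L_\mu - L_\tau$.
His five-parameter matrix predicts an inverted spectrum with
$m_3 = U_{e3} = 0$.
In that model $R$ is small because a soft parameter is chosen to be small,
which also makes $\theta_{12}$ almost maximal,
and $\theta_{23} \approx 45^\circ$ because two Yukawa couplings
are chosen to be nearly equal.
The predictions for $\theta_{12}$ and $\theta_{13}$ are now excluded.
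Later models with the same symmetry correct the first \cite{GL}
or both \cite{AF} of these angles,
but they keep the inverted spectrum and do not fix $R$.

Babu's mechanism has also been combined with other symmetries
\cite{others,KOO}.
The most economical such model that I know of is the modular one
of Kobayashi, Okada, and Orikasa \cite{KOO}.
It has five real parameters, counting the overall scale,
and their fit gives $s_{12}^2 > 0.35$,
well above the present $3\sigma$ limit of $0.322$ \cite{bari}.

Here I present a renormalizable model which, like Lavoura's,
has one Higgs doublet, no right-handed neutrinos,
and only soft breaking of the family symmetry.
At leading order it has the following properties:
\begin{enumerate}
\item The ordering is normal, $m_1 m_3 = 2 m_2^2$, and
$R \le (2-\sqrt3)/4$.
These results need neither small breaking in the scalar potential
nor any alignment.
\item If the charged-lepton mass terms preserve a $Z_2$,
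then $\cal M$ has six parameters.
It can reproduce the best fit to all six oscillation parameters,
which then determine the Majorana phases up to discrete choices.
\item If they preserve a $U(1)$, then $\cal M$ has four parameters.
The inputs in Eq.~(\ref{data}) leave four solutions,
up to complex conjugation,
and all of them have $\theta_{23}$ within $5^\circ$ of $45^\circ$.
\end{enumerate}

Several ingredients are borrowed.
The use of $SO(3)$ as a lepton family group, and of its invariant tensor
as a source of large mixing, is due to the authors of Refs.~\cite{SO3}.
Antusch and King \cite{AK} added an $SO(3)$-invariant mass
to rank-one seesaw terms, with a free relative coefficient.
Vector-like leptons were placed in Babu's diagram in Ref.~\cite{NO}.
I also use the universal seesaw \cite{seesaw}, and the idea that terms of
different dimension may preserve different subgroups \cite{graded}.
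The relation $m_1 m_3 = m_2^2$, which allows any $R < 1/2$,
was proposed by He and Zee \cite{HZ}.
Tree-level models with fewer than four parameters exist,
for instance those based on prescribed flavon alignments \cite{king}.
What is new here, to my knowledge, is that the two-loop diagram locks
an invariant term to a rank-one term,
and thereby produces the three properties above.

The symmetry is $SO(3) \times U(1)_L \times U(1)_X$,
where $L$ is the total lepton number.
I add to the lepton doublets $D_L = (\nu_L, \ell_L)^T$,
the singlets $\ell_R$, and the Higgs doublet $\phi$
a vector-like lepton $E$ of charge $-1$
and scalars $f^+$, $s^+$, and $k^{2+}$.
All the new fields are $SU(2)$ singlets.
The assignments are
\begin{equation}
\begin{array}{c|cccc|cccc}
 & D_L & E_R & E_L & \ell_R & \phi & f^+ & s^+ & k^{2+} \\ \hline
SO(3) & {\bf 3} & {\bf 3} & {\bf 3} & {\bf 3} &
{\bf 1} & {\bf 3} & {\bf 3} & {\bf 1} \\
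L & 1 & 1 & 1 & 1 & 0 & -2 & -1 & -2 \\
X & 0 & 0 & 1 & 1 & 0 & 0 & 0 & 0
\end{array}
\end{equation}
With Cartesian family indices, the most general invariant
Yukawa couplings and scalar potential are
\begin{eqnarray}
{\cal L}_{\rm Y} &=& - y\, \overline{D_{Li}}\, \phi\, E_{Ri}
+ h\, \varepsilon_{ijl}\, f_i^+ \nu_{Lj}^T C^{-1} \ell_{Ll}
+ \frac{g}{2}\, k^{2+} E_{Ri}^T C^{-1} E_{Ri} + {\rm H.c.},
\label{yukawa} \\
V &=& V_0 + \left( \lambda\, s_i^- s_i^- k^{2+} + {\rm H.c.} \right).
\label{potential}
\end{eqnarray}
Here $V_0$ collects the quadratic and quartic terms,
which conserve the numbers of $f$, $s$, and $k$ separately.
It gives these fields the squared masses $m_f^2$, $m_s^2$, and $m_k^2$.
The soft terms are
\begin{equation}
{\cal L}_{\rm soft} = - m_E\, \overline{E_{Li}}\, E_{Ri}
- B_{ij}\, \overline{E_{Li}}\, \ell_{Rj}
- A_{ij}\, f_i^- s_j^+ + {\rm H.c.},
\qquad A_{ij} = \varepsilon_{ijl}\, \eta_l .
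\label{soft}
\end{equation}
The number $m_E$ breaks only $U(1)_X$,
and the matrix $B$ breaks only $SO(3)$.
Lepton number is broken by the complex vector $\eta$ alone.
I assume that the vacuum conserves electric charge,
so that in particular $|\eta| < m_f m_s$.
Apart from this, $\eta$ is arbitrary.

The choice of soft terms in Eq.~(\ref{soft}) is an assumption,
but it is stable under renormalization.
The fields $E_L$ and $\ell_R$ have no dimension-four interactions
except the gauge ones, so those interactions have an accidental
$U(3) \times U(3)$ symmetry.
Counterterms of dimension three are linear in $m_E$, $B$, and $\lambda$,
and the symmetries allow each of these to renormalize only itself.
A counterterm of dimension two is either linear in $\eta$,
and then has the form of the last term in Eq.~(\ref{soft}),
or else is proportional to one of the invariants
$|m_E|^2$, ${\rm tr}\, B^\dagger B$, $|\lambda|^2$,
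and the squared masses in $V_0$.
No further soft term is needed.

Let $v_e$, $v_\mu$, and $v_\tau$ be orthonormal eigenvectors of
$B B^\dagger$, with eigenvalues $B_\alpha^2$.
I expand $D_L$, $E_L$, and $E_R$ along them,
for instance $D_L = \sum_\alpha v_\alpha D_{L\alpha}$,
and rotate $\ell_R$ so as to diagonalize $B$.
Each flavor then has its own mass matrix,
\begin{equation}
M_\alpha = \left( \begin{array}{cc} 0 & m_D \\ B_\alpha & m_E
\end{array} \right),
\qquad m_D = y \langle \varphi^0 \rangle ,
\end{equation}
with rows $(\ell_L, E_L)$, columns $(\ell_R, E_R)$,
and entries that may be taken to be positive.
Write $m_F^2 = m_E^2 + m_D^2$.
For $B_\alpha \ll m_E$ the light mass is
$m_\alpha \approx m_D B_\alpha / m_F$.
The propagator which joins $\ell_L$ to $E_R$ is an element of
$M_\alpha^T (p^2 + M_\alpha M_\alpha^T)^{-1}$,
where $p$ is the Euclidean momentum.
It equals
\begin{equation}
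\frac{m_D}{p^2 + m_F^2} \left[ 1 +
\frac{B_\alpha^2 m_E^2}{p^4 + p^2 (m_F^2 + B_\alpha^2) + m_D^2 B_\alpha^2}
\right].
\label{fermion}
\end{equation}
The second term in the bracket lies between $0$ and $B_\alpha^2/p^2$,
which is integrable at small $p$.
When the scalars are not much lighter than $E$,
its relative effect on the loop integral below is of order
$m_\tau^2/m_D^2$, or $3 \times 10^{-4}$ for $m_D = 100\,{\rm GeV}$.
I neglect it from now on.
The chirality flip is then the same for all flavors,
whereas in Refs.~\cite{lavoura,babu}
it is proportional to the charged-lepton masses.

The scalar mixing can be treated exactly.
Since $A A^\dagger = |\eta|^2\, {\bf 1} - \eta^\ast \eta^T$
and $\eta^T A = 0$, one has $A A^\dagger A = |\eta|^2 A$.
The propagator which joins $f^+$ to $s^-$ is therefore
\begin{equation}
- \left[ (p^2 + m_f^2)(p^2 + m_s^2) - A A^\dagger \right]^{-1} A
= \frac{- A}{(p^2 + m_f^2)(p^2 + m_s^2) - |\eta|^2}.
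\label{scalar}
\end{equation}
It is proportional to $A$ to all orders in $\eta$.

A Majorana mass changes the number of leptonic fermions by two,
and does not change the numbers of $f$, $s$, and $k$.
Only $h$, $\eta$, $\lambda$, and $g$ violate these four numbers,
and balancing them shows that every contributing diagram
contains the factor $h^2 \eta^2 \lambda g^\ast$.
It thus has at least four cubic vertices, hence at least two loops.
The only two-loop diagram is the one in Figure~1.
From Eqs.~(\ref{fermion}) and (\ref{scalar}) one obtains,
up to an overall phase,
\begin{equation}
{\cal M}_{ij} = 2 \lambda g^\ast h^2 m_D^2\, I\;
\varepsilon_{i'il}\, \varepsilon_{j'jl} \left( A A^T \right)_{i'j'},
\label{twoloop}
\end{equation}
where $I$ is the positive and convergent integral
\begin{eqnarray}
I &=& \int \frac{d^4 p}{(2\pi)^4} \int \frac{d^4 q}{(2\pi)^4}\,
\frac{G(p)\, G(q)}{(p-q)^2 + m_k^2},
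\label{integral} \\
G(p)^{-1} &=& (p^2 + m_F^2)
\left[ (p^2 + m_f^2)(p^2 + m_s^2) - |\eta|^2 \right].
\end{eqnarray}
The two Levi-Civita symbols turn a symmetric matrix $K$ into
$({\rm tr}\, K)\, {\bf 1} - K$.
In the present case
$K = A A^T = (\eta \cdot \eta)\, {\bf 1} - \eta \eta^T$
and ${\rm tr}\, K = 2\, \eta \cdot \eta$,
where the dot product involves no complex conjugation.
With $\hat\eta = \eta/|\eta|$, the mass matrix in the Cartesian basis is
\begin{equation}
{\cal M} = m_0 \left[ (\hat\eta \cdot \hat\eta)\, {\bf 1}
+ \hat\eta\, \hat\eta^T \right],
\qquad
m_0 = 2 \left| \lambda g h^2 \right| m_D^2\, |\eta|^2 I .
\label{main}
\end{equation}
The couplings and the heavy masses enter only through $m_0$.
Everything that I derive below about masses and mixing
follows exactly from Eq.~(\ref{main}).\footnote{As usual,
higher orders give relative corrections of order $1/(16\pi^2)$
times a quartic coupling or the square of a Yukawa or gauge coupling,
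possibly with logarithms.
I assume weak couplings and have not computed these corrections.}

The scale $m_0$ comes out right for moderate couplings.
Take $m_F = m_f = m_s = m_k = \Lambda$ and $|\eta| = 0.1\,\Lambda^2$,
so that the $|\eta|^2$ in $G$ is at most a $1\%$ effect and may be dropped.
Let $x = p^2/\Lambda^2$ and $z = q^2/\Lambda^2$.
The angular average of $\Lambda^2/[(p-q)^2 + \Lambda^2]$ is,
by convexity, at least $1/(1+x+z) \ge 1/[(1+x)(1+z)]$.
It is at most the average of $\Lambda^2/(p-q)^2$, which is $1/\max(x,z)$.
Integrating both bounds with the weight $x z\, (1+x)^{-3} (1+z)^{-3}$ gives
\begin{equation}
{\textstyle\frac{1}{36}} \le (16\pi^2)^2 \Lambda^6 I \le
{\textstyle\frac{1}{12}} .
\end{equation}
For $\Lambda = 10\,{\rm TeV}$, $\lambda = 1\,{\rm TeV}$,
$m_D = 100\,{\rm GeV}$, and $g = h = 0.2$,
this puts $m_0$ between $18$ and $53\,{\rm meV}$.
The data will require $31$ or $47\,{\rm meV}$.

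At this point in parameter space the other constraints are mild.
Mixing with $E$ changes the gauge couplings of the leptons
by about $m_D^2/m_E^2 = 10^{-4}$ and conserves flavor.
The exchange of $f^+$ has strength
$h^2/\Lambda^2 \approx 3 \times 10^{-5}\, G_F$,
and its flavor-violating part is smaller by $|\eta|^2/\Lambda^4 = 10^{-2}$.
Hence ${\rm BR}(\mu \to e\gamma)$ is at most of order
$\alpha\, (3 \times 10^{-7})^2 \sim 10^{-15}$,
to be compared with the limit $1.5 \times 10^{-13}$ \cite{MEG}.
The couplings of $k^{2+}$ to two light leptons are at most of order
$g\, m_\tau^2/m_D^2 < 10^{-4}$.
Unlike the model of Ref.~\cite{lavoura},
this one does not require a violation of universality
close to the experimental bounds.

I now diagonalize Eq.~(\ref{main}).
The overall phase of $\eta$ is unphysical,
and I choose it so that $\eta \cdot \eta \ge 0$.
The real and imaginary parts of $\eta$ are then orthogonal,
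so there is a real right-handed orthonormal frame $e_1, e_2, e_3$ in which
\begin{equation}
\hat\eta = e_3 \cos\beta + i\, e_1 \sin\beta ,
\qquad 0 \le \beta \le \pi/4 .
\end{equation}
In that frame
\begin{equation}
{\cal M} = \frac{m_0}{2} \left( \begin{array}{ccc}
3\cos 2\beta - 1 & 0 & i \sin 2\beta \\
0 & 2 \cos 2\beta & 0 \\
i \sin 2\beta & 0 & 3 \cos 2\beta + 1
\end{array} \right).
\end{equation}
This equals $\sum_j m_j u_j u_j^T$, with the orthonormal vectors
\begin{equation}
u_1 = e_1 \cos\chi + i\, e_3 \sin\chi, \quad
u_2 = e_2, \quad
u_3 = e_3 \cos\chi + i\, e_1 \sin\chi,
\label{u}
\end{equation}
provided that
\begin{equation}
\begin{array}{ll}
m_2 = m_0 \cos 2\beta, \quad &
(m_3 + m_1) \cos 2\chi = 3 m_0 \cos 2\beta, \\[1mm]
m_3 - m_1 = m_0, \quad &
(m_3 + m_1) \sin 2\chi = m_0 \sin 2\beta .
\end{array}
\label{matching}
\end{equation}
The solution, with $0 \le \chi \le \pi/4$, is
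\begin{equation}
m_{3,1} = \frac{m_0}{2} \left( \sqrt{1 + 8 \cos^2 2\beta} \pm 1 \right),
\qquad
\cos 2\chi = \frac{3 m_2}{m_1 + m_3}.
\label{masses}
\end{equation}
Multiplying $m_1$ by $m_3$ gives the first prediction,
\begin{equation}
m_1 m_3 = 2 m_2^2 .
\label{sumrule}
\end{equation}

Equation~(\ref{masses}) also shows that $t \equiv m_1/m_3$
lies between $0$ and $1/2$.
Since $m_2^2 = t\, m_3^2/2$, it follows that $m_1 \le m_2 < m_3$ and that
\begin{equation}
R = \frac{t\, (1 - 2t)}{2\, (1 - t^2)}
= \frac{2 - \sqrt3}{4}
- \frac{(2 + \sqrt3)\, (t - 2 + \sqrt3)^2}{4\, (1 - t^2)} .
\end{equation}
Therefore
\begin{equation}
0 \le \frac{\Delta m^2_{21}}{\Delta m^2_{31}} \le \frac{2 - \sqrt3}{4}
\approx 0.067 ,
\label{bound}
\end{equation}
with the maximum reached at $\beta = 30^\circ$.
The two lighter neutrinos are always the close pair,
so the ordering is normal.
The reason for the smallness of $R$ is that it vanishes at both ends
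of the range of $\beta$, where the masses are in the ratios
$1:1:2$ and $0:0:1$.
The measured $R$ is $44\%$ of the largest value that the model can produce.

The square of Eq.~(\ref{sumrule}) is a quadratic equation for $m_1^2$,
with roots
\begin{equation}
m_1^2 = \frac{\Delta m^2_{31}}{6}
\left( 1 - 8R \pm \sqrt{1 - 16R + 16R^2} \right).
\end{equation}
The data in Eq.~(\ref{data}) thus allow two spectra (masses in meV):
\begin{equation}
\begin{array}{c|ccc|cc|cc}
 & m_1 & m_2 & m_3 & \sum m_j & m_0 & \cos 2\chi & \sin 2\chi \\ \hline
{\rm light} & 3.45 & 9.30 & 50.21 & 63 & 46.8 & 0.520 & 0.854 \\
{\rm heavy} & 25.01 & 26.46 & 55.99 & 107 & 31.0 & 0.980 & 0.199
\end{array}
\label{spectra}
\end{equation}

Up to here $B$ has been arbitrary.
In the flavor basis the mass matrix has elements
$v_\alpha^T {\cal M} v_{\alpha'}$, so
\begin{equation}
U_{\alpha j}^\ast = v_\alpha \cdot u_j .
\end{equation}
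Suppose now that the terms of dimension three preserve the $Z_2$
generated by a rotation of $180^\circ$ about some real unit vector $n$.
Then $n$ is an eigenvector of $B B^\dagger$.
I call the corresponding flavor $a$, so that $v_a = n$,
and the other two flavors $b$ and $c$.
The direction of $n$ relative to $\eta$ remains free.
With $n_j = n \cdot e_j$,
\begin{equation}
U_{a1}^\ast = n_1 \cos\chi + i n_3 \sin\chi, \quad
U_{a2}^\ast = n_2, \quad
U_{a3}^\ast = n_3 \cos\chi + i n_1 \sin\chi .
\label{row}
\end{equation}
It follows that
\begin{equation}
n_3^2 + n_1^2 = |U_{a3}|^2 + |U_{a1}|^2, \qquad
(n_3^2 - n_1^2) \cos 2\chi = |U_{a3}|^2 - |U_{a1}|^2 .
\label{n}
\end{equation}
These equations have a real solution if and only if
\begin{equation}
\rho_a \equiv \frac{\left|\, |U_{a3}|^2 - |U_{a1}|^2 \right|}
{|U_{a3}|^2 + |U_{a1}|^2} \le \cos 2\chi .
\label{inequality}
\end{equation}
They then fix $|n_1/n_3|$, and with it both Majorana phases
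up to a common sign:
\begin{equation}
\arg \frac{U_{a1}^2}{U_{a2}^2}
= - 2 \arctan \frac{n_3 \tan\chi}{n_1}, \qquad
\arg \frac{U_{a3}^2}{U_{a2}^2}
= - 2 \arctan \frac{n_1 \tan\chi}{n_3}.
\label{majorana}
\end{equation}
There is no other restriction on $U$,
because $v_b$ and $v_c$ may be any orthonormal pair orthogonal to $n$.
The six parameters are $m_0$, $\beta$, two for $n$, and two for that pair.
The best fit of Ref.~\cite{bari} has $s_{23}^2 = 0.491$ and
$\delta = 213^\circ$, so that $|U_{\tau 3}|^2 = 0.498$,
$|U_{\tau 1}|^2 = 0.215$, and $\rho_\tau = 0.40$.
The model reproduces it exactly with $a = \tau$ and the light spectrum.

The most predictive case is the one in which the terms of dimension three
preserve all the rotations about $n$.
The eigenvectors are then $v_a = n$ and
$v_{b,c} = (n' \pm i n'')/\sqrt2$,
where $(n', n'', n)$ is a real right-handed orthonormal frame,
and the preserved charge is $L_b - L_c$.
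Define $w_\alpha = \sqrt{m_0}\; v_\alpha \cdot \hat\eta$.
Since $m_0\, \hat\eta \cdot \hat\eta = w_a^2 + 2 w_b w_c$,
the mass matrix in the flavor basis $(a,b,c)$ is
\begin{equation}
{\cal M} = \left( \begin{array}{ccc}
2 w_a^2 + 2 w_b w_c & w_a w_b & w_a w_c \\
w_a w_b & w_b^2 & w_a^2 + 3 w_b w_c \\
w_a w_c & w_a^2 + 3 w_b w_c & w_c^2
\end{array} \right).
\label{four}
\end{equation}
Its four physical parameters are the three $|w_\alpha|$
and $\arg (w_b w_c / w_a^2)$.

For any complex vector $u$ one has
\begin{equation}
|v_b \cdot u|^2 - |v_c \cdot u|^2 = i\, n \cdot (u^\ast \times u).
\label{identity}
\end{equation}
Now $u_2$ is real, while $u_3^\ast \times u_3 = i\, e_2 \sin 2\chi$.
This yields two sum rules:
\begin{eqnarray}
|U_{b2}| &=& |U_{c2}| ,
\label{first} \\
\left|\, |U_{b3}|^2 - |U_{c3}|^2 \right| &=& |U_{a2}| \sin 2\chi
\;=\; |U_{a2}| \sqrt{1 - \frac{9 m_2^2}{(m_1 + m_3)^2}} .
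\label{second}
\end{eqnarray}
For $a = e$, Eq.~(\ref{first}) is one of the partial $\mu$--$\tau$
symmetries of Xing and Zhou \cite{XZ}.
Equation~(\ref{second}) ties the atmospheric angle to the masses.

For either spectrum, conditions (\ref{inequality}), (\ref{first}),
and (\ref{second}) are sufficient as well as necessary.
The first allows one to choose $n$ so as to reproduce the moduli in row $a$.
The other two, with unitarity and a choice of the sign of $n_2$,
give the moduli in rows $b$ and $c$.
The moduli determine the three angles and $\cos\delta$,
and complex conjugation of the $w_\alpha$ reverses the sign of $\delta$.
It remains to go through the choices of $a$.

If $a = e$, then Eq.~(\ref{data}) gives $\rho_e = 0.937$,
so only the heavy spectrum satisfies Eq.~(\ref{inequality}).
The sum rules read
\begin{equation}
|\cos 2\theta_{23}| = \frac{s_{12}}{c_{13}} \sin 2\chi , \qquad
\cos\delta = \frac{c_{12}^2 - s_{12}^2 s_{13}^2}{s_{13} \sin 2\theta_{12}}
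\cot 2\theta_{23} .
\label{ecase}
\end{equation}

If $a = \tau$, then $|U_{\tau 2}|^2 = 1 - 2 s_{12}^2 c_{13}^2 = 0.404$.
For both spectra the right-hand side of Eq.~(\ref{second})
exceeds $s_{13}^2$, so $|U_{\mu 3}| > |U_{e3}|$.
The sum rules read
\begin{eqnarray}
s_{23}^2\, c_{13}^2 &=& s_{13}^2
+ \sin 2\chi\, \sqrt{1 - 2 s_{12}^2 c_{13}^2} ,
\label{taucase} \\
\cos\delta &=& \frac{2 \left( c_{12}^2 c_{23}^2
+ s_{12}^2 s_{23}^2 s_{13}^2 - s_{12}^2 c_{13}^2 \right)}
{s_{13} \sin 2\theta_{12} \sin 2\theta_{23}} .
\end{eqnarray}
The heavy spectrum would give $|U_{\tau 3}|^2 = 0.83$,
which violates the normalization of the third row.
The light spectrum gives $|U_{\tau 3}|^2 = 0.413$ and $\rho_\tau = 0.39$,
and is allowed.
The case $a = \mu$ follows from this one through
$s_{23} \leftrightarrow c_{23}$ and $\cos\delta \to - \cos\delta$.

The rate of neutrinoless double beta decay is also fixed.
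One has $w_a = \sqrt{m_0}\, (n_3 \cos\beta + i n_1 \sin\beta)$,
with $\beta$ and $n$ given by Eqs.~(\ref{matching}) and (\ref{n}).
Equation~(\ref{identity}) with $u = \hat\eta$ shows that
$|w_b|^2 - |w_c|^2 = - m_0 n_2 \sin 2\beta$,
which has the same sign as $|U_{b3}|^2 - |U_{c3}|^2$.
Therefore
\begin{equation}
|{\cal M}_{ee}| = \left\{ \begin{array}{ll}
\left| m_2 + w_a^2 \right| & \mbox{if } a = e, \\[1mm]
\frac12 \left( m_0 - |w_a|^2 - m_0 |n_2| \sin 2\beta \right)
& \mbox{if } a \neq e .
\end{array} \right.
\end{equation}
The complete list of solutions of the four-parameter model is thus
the following (masses in meV):
\begin{equation}
\begin{array}{c|c|cc|cc}
 & \mbox{symmetry of } B & s_{23}^2 & \delta & \sum m_j & |{\cal M}_{ee}|
\\ \hline
{\rm I} & L_\mu - L_\tau & 0.556 \pm 0.001 & \pm 124^\circ & 107 & 25 \\
{\rm II} & L_\mu - L_\tau & 0.444 \pm 0.001 & \pm 56^\circ & 107 & 25 \\
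{\rm III} & L_e - L_\mu & 0.578 \pm 0.008 & \pm 90^\circ & 63 & 0.8 \\
{\rm IV} & L_e - L_\tau & 0.422 \pm 0.008 & \pm 90^\circ & 63 & 0.8
\end{array}
\label{solutions}
\end{equation}
The errors shown are propagated linearly from those of the inputs
in Eq.~(\ref{data}).
The corresponding errors on $\delta$ are about $1^\circ$ for I and II
and $2^\circ$ for III and IV.

Neither $\theta_{23}$ nor $\delta$ was used as an input.
I compare them with the published one-dimensional ranges,
and have not performed a joint fit.
Solution I, with $\delta = 236^\circ$, lies within the $1\sigma$ range
$189^\circ$--$242^\circ$ for $\delta$ and within the $2\sigma$ range
$0.456$--$0.559$ for $s_{23}^2$ \cite{bari}.
The $3\sigma$ range for $s_{23}^2$ is $0.444$--$0.574$ in Ref.~\cite{bari}
and $0.442$--$0.579$ in Ref.~\cite{nufit}.
Solutions II and III are therefore marginal,
and IV is strongly disfavored.

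Solution I will also be tested outside oscillation experiments.
Its $|{\cal M}_{ee}|$ is just below the present upper limit of
$28$--$122\,{\rm meV}$ \cite{KLZ}.
Its weak point is cosmology.
DESI finds, at $95\%$ confidence, $\sum m_j < 166\,{\rm meV}$
with evolving dark energy,
but $\sum m_j < 59\,{\rm meV}$ with a cosmological constant \cite{DESI}.
The second bound is already saturated by the smallest sum
that oscillations allow.
It is in mild tension with the light spectrum
and is incompatible with the heavy one.
If that cosmological model is confirmed, what will remain is
solution III and the six-parameter case with the light spectrum.

In conclusion, Babu's mechanism with a softly broken $SO(3)$
leads to the mass matrix of Eq.~(\ref{main}).
That matrix has a normal ordering, satisfies $m_1 m_3 = 2 m_2^2$,
and cannot give $\Delta m^2_{21}/\Delta m^2_{31}$ larger than $0.067$.
With a residual $U(1)$ in the charged-lepton sector it has four parameters,
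one fewer than the models of Refs.~\cite{lavoura,KOO},
and unlike them it accommodates the measured
$\theta_{12}$ and $\theta_{13}$.
These two angles are inputs,
and the model needs more heavy fields than Lavoura's.
In exchange, the small solar splitting and the nearly maximal
atmospheric mixing, which there had to be arranged
through the choice of parameters, are here derived.

\section*{Figure caption}

\noindent Figure 1: The diagram responsible for Eq.~(\ref{twoloop}).
The crosses stand for the mixed propagators of
Eqs.~(\ref{fermion}) and (\ref{scalar}).

\begin{center}
\setlength{\unitlength}{1pt}
\begin{picture}(340,145)
\put(20,20){\line(1,0){300}}
\qbezier[60](70,20)(70,120)(170,120)
\qbezier[60](170,120)(270,120)(270,20)
\qbezier[36](170,20)(170,70)(170,120)
\put(70,20){\circle*{3}}
\put(170,20){\circle*{3}}
\put(270,20){\circle*{3}}
\put(170,120){\circle*{3}}
\put(120,20){\makebox(0,0){$\times$}}
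\put(220,20){\makebox(0,0){$\times$}}
\put(95,95){\makebox(0,0){$\times$}}
\put(245,95){\makebox(0,0){$\times$}}
\put(35,7){$\nu_{Li}$}
\put(90,7){$\ell_L$}
\put(138,7){$E_R$}
\put(188,7){$E_R$}
\put(240,7){$\ell_L$}
\put(290,7){$\nu_{Lj}$}
\put(56,58){$f^-$}
\put(272,58){$f^-$}
\put(118,120){$s^-$}
\put(212,120){$s^-$}
\put(175,68){$k^{2-}$}
\put(167,127){$\lambda$}
\end{picture}
\end{center}

\end{document}
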